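\documentclass[10pt,reqno,a4paper]{amsproc}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\introduce}[1]{\textbf{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NE}{\mathsf{NE}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\NEXP}{\mathsf{NEXP}}
\newcommand{\CAT}{\operatorname{CAT}(-1)}
\newcommand{\Start}{{\triangleright}}
\newcommand{\Mark}{{\bullet}}

\title{The Complexity of the Minimal Genus Problem in Hyperbolic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how hard it is to find the minimal genus of a second homology class in a finite complex with hyperbolic fundamental group. The problem can always be solved in nondeterministic exponential time, and for one fixed $\CAT$ $2$-complex it is $\NEXP$-complete. More precisely, the sets of positive integers cut out by minimal genus inequalities along polynomial families of classes are exactly the spectra of first-order sentences.
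\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a finite connected CW-complex. A \introduce{representative} of a class $\alpha\in H_2(X;\Z)$ is a map from a closed oriented surface $\Sigma$, which need not be connected, that sends the fundamental class to $\alpha$. Write $g(\Sigma)$ for the total genus of $\Sigma$, and $\chi^-(\Sigma)$ for minus the Euler characteristic of the union of its non-spherical components. Following Kastenholz and Pedron~\cite{KP}, the pairs $(\chi^-(\Sigma),g(\Sigma))$ coming from representatives form the \introduce{attainable set} of $\alpha$. The least values of the two coordinates are denoted by $\chi^-(\alpha)$ and $g(\alpha)$.

Kastenholz and Pedron proved that no algorithm finds these numbers for arbitrary finite $2$-complexes. For $\CAT$ $2$-complexes they gave an algorithm, which searches through all surfaces up to a certain area. This raises two questions. Is hyperbolicity of the fundamental group enough for such a search? And can the search be replaced by something efficient, as it can for the Thurston norm of a given $3$-manifold?

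To make this precise, fix $X$ and generators of $H_2(X;\Z)$. The \introduce{minimal genus problem of $X$} takes the coordinates of a class $\alpha$ and an integer $B$, all written in binary, and asks whether $g(\alpha)\le B$. Recall that $\NE$ and $\NEXP$ consist of the problems which can be solved nondeterministically in time $2^{O(L)}$ and $2^{L^{O(1)}}$ respectively, where $L$ is the length of the input.

\subsection{Results}

The answer to the first question is yes, and the answer to the second is no.

\begin{theorem}[Minimal Genus is $\NEXP$-Complete]\label{thm:Main}\leavevmode
\begin{enumerate}[(a)]
\item If $\pi_1(X)$ is hyperbolic, then the attainable sets of $X$ are computable, and the minimal genus problem of $X$ lies in $\NE$.
\item There is a finite, locally $\CAT$ $2$-complex whose minimal genus problem is $\NEXP$-complete under polynomial-time many-one reductions.
\end{enumerate}
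The same holds with $\chi^-$ in place of $g$.
\end{theorem}

By the nondeterministic time hierarchy theorem, the problem in Part~(b) does not lie in $\NP$. In particular it has no polynomial-time algorithm, and this depends on no unproved hypothesis. Part~(b) follows from a more precise statement: every computation can be read off from the minimal genus function on a subgroup of rank three.

\begin{theorem}[Realization]\label{thm:Realization}
Let $M$ be a nondeterministic Turing machine, and let $S$ be the set of all $n\ge0$ such that $M$ accepts the word $1^n$. For $n\in S$ let $t(n)$ be the length of a shortest accepting computation. Then there are a finite, locally $\CAT$ $2$-complex $X$, classes $\alpha,\beta,\gamma\in H_2(X;\Z)$ and positive integers $b,k$ such that, for all $n\ge0$ and $N\ge1$,
\[
g(\alpha+n\beta+N\gamma)\ge bN+1
\qquad\text{and}\qquad
\chi^-(\alpha+n\beta+N\gamma)\ge 2bN .
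\]
If $n\notin S$, both inequalities are strict. If $n\in S$ and $N\ge(n+t(n)+2)^k$, both are equalities.
\end{theorem}

Together the two theorems describe exactly what the minimal genus can express in negative curvature. By a theorem of Jones and Selman~\cite{JS}, a set of positive integers, written in binary, lies in $\NE$ if and only if it is a \introduce{spectrum}, that is, the set of cardinalities of the finite models of a first-order sentence.

\begin{corollary}[Spectra]\label{crl:Spectra}
A set $S$ of positive integers is a spectrum if and only if
\[
S=\{n\ge1\mid g(\alpha_0+n\alpha_1+\dots+n^d\alpha_d)\le p(n)\}
\]
for some finite complex $X$ with hyperbolic fundamental group, some classes $\alpha_i\in H_2(X;\Z)$ and some integral polynomial $p$. One can take $X$ to be a locally $\CAT$ $2$-complex.
\end{corollary}

These results concern exact values. They do not say that the minimal genus is hard to approximate up to a constant factor.

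Section~\ref{scn:Transducers} shows how to verify a computation with logarithmically many finite-state passes and one rearrangement. Section~\ref{scn:Complex} turns this procedure into a $2$-complex, and Section~\ref{scn:Tight} identifies the surfaces in it which attain a linear lower bound for $\chi^-$. Section~\ref{scn:Upper}, which is independent of these three, proves Theorem~\ref{thm:Main}(a). The remaining statements are deduced in Section~\ref{scn:Lower}.

\subsection{Background}

For a closed oriented irreducible $3$-manifold, Gabai~\cite{Gabai} identified $\chi^-$ with the Thurston norm~\cite{Thurston}. It is therefore a maximum of finitely many linear functions, and for a fixed manifold it can be evaluated in polynomial time. Calegari~\cite{Calegari} showed that the stabilization of $\chi^-$ is piecewise linear for graphs of free groups with cyclic edge groups. Hardness results are known for the relative problem, whose input consists of words. Bounding commutator length in a non-abelian free group is $\NP$-complete by work of Heuer~\cite{Heuer}, and so is solving quadratic equations in a non-cyclic torsion-free hyperbolic group~\cite{KMTV}.

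The mere decidability of $g(\alpha)\le B$ in a hyperbolic group $G$ can be extracted from the literature. The inequality says that $\alpha$ is a product of $B$ commutators in a suitable central extension of $G$ by $H_2(G;\Z)$, and Liang~\cite{Liang} solved equations in such extensions. The point of Theorem~\ref{thm:Main}(a) is the time bound. It rests on a cubic bound for the area of a surface in a prescribed homology class (Proposition~\ref{prp:Area}). Estimates for diagrams on surfaces over hyperbolic groups go back to Ol'shanskii~\cite{Olshanskii}.

Corollary~\ref{crl:Spectra} is in the spirit of the theorem of Birget, Ol'shanskii, Rips and Sapir~\cite{BORS}, which characterizes word problems in $\NP$ through polynomial Dehn functions. There a computation fills a disk. In negative curvature the rows of a diagram grow exponentially, so polynomial area leaves room for only logarithmically many of them. The remaining work has to be done by the topology of the surface. We let the coverings of a single cell of positive genus sort the data.

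Several ingredients are borrowed. Computing in the rows of a hyperbolic tiling is the method of Kari~\cite{Kari} and Margenstern~\cite{Margenstern}. Verifying a computation by listing it in two orders is a standard device in complexity theory, see~\cite{GS}. Padding relators with long words to obtain small cancellation is due to Rips~\cite{Rips}. Our weights are a variant of those in~\cite{KP} which takes orientations into account.

\subsection{Cellwise Coverings}

As in~\cite{KP}, we allow a $2$-cell to be a compact oriented surface of any genus. Our cells have one boundary component, attached along an edge loop, and $H_2(X;\Z)$ is the group of cellular $2$-cycles. A map $\Sigma\to X$ is a \introduce{cellwise covering} if $\Sigma$ is divided into vertices, edges and \introduce{faces}, each of which covers an open cell of the same dimension. It has a \introduce{fold} if the two sides of some edge are sent to the same side of the same $2$-cell. We use the following consequence of the normal form theorem of Kastenholz and Pedron.

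\begin{proposition}[{\cite[Section~1.1]{KP}}]\label{prp:NormalForm}
Every representative can be replaced by a cellwise covering without folds that represents the same class, without increasing $\chi^-$ or $g$.
\end{proposition}

Every even permutation of $d$ points is a product of two $d$-cycles (see~\cite{Husemoller}), and hence a commutator one of whose entries is a $d$-cycle. This gives the following classical fact.

\begin{lemma}\label{lem:Covers}
Let $C$ be a compact oriented surface of positive genus with one boundary component. A finite covering of $\partial C$ extends over $C$ if and only if its monodromy is even. In this case there is a connected extension.
\end{lemma}

\section{Transducers and Splicing}\label{scn:Transducers}

Until the end of Section~\ref{scn:Tight} we fix $M$, $S$ and $t$ as in Theorem~\ref{thm:Realization}. All constants may depend on $M$.

\subsection{Lists}

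Recall that Wang tiles are unit squares with colored edges, which may be placed next to each other if the colors agree.

\begin{lemma}\label{lem:Wang}
There are a constant $C$ and a finite set of Wang tiles, containing two tiles $\Start$ and $\Mark$, with the following properties.
\begin{enumerate}[(a)]
\item The left neighbor of $\Mark$ can only be $\Mark$ or $\Start$.
\item If in a doubly periodic tiling of the plane some $\Start$ is followed to the right by exactly $n$ consecutive copies of $\Mark$, then $n\in S$.
\item If $n\in S$, then every square of side at least $C(n+t(n)+1)$ has a tiling with one $\Start$, with $n$ copies of $\Mark$, and with a single color on its boundary.
\end{enumerate}
\end{lemma}

\begin{proof}
This is the usual encoding of a computation by a framed rectangle, compare~\cite{vEB}. The lower side of the frame consists of the corner $\Start$, copies of $\Mark$ carrying the input, tiles carrying empty tape, and a second corner. Each row between the vertical sides encodes one step. The head cannot leave the frame, an accepting configuration may be repeated, and the upper side fits only on an accepting configuration. The outer edges of the frame have a color which occurs nowhere else. This gives (a) and (c). In a doubly periodic tiling the two sides starting at $\Start$ cannot continue forever. So they end in corners, and the rectangle they span encodes an accepting computation.
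\end{proof}

Let $A$ be the alphabet consisting of these Wang tiles, two \introduce{low bits} $0,1$, two \introduce{high bits} $\bar0,\bar1$, and two further letters $\#$ and $*$.

\begin{definition}[Records, Lists, Fillers]
A \introduce{record} is a word $\#\,c\,u\,\bar u$, where $c$ is a Wang tile, $u$ consists of $i\ge1$ low bits, and $\bar u$ consists of $j\ge1$ high bits. Its \introduce{address} in $\Z/2^{i+j}$ is the number $u\bar u$, read with the least significant bit first. Consider a cyclic concatenation of records which all have the same $i$ and $j$.
\begin{itemize}
\item It is a \introduce{row list} if every record with address $p$ is followed by one with address $p+1$, consecutive tiles match horizontally, and every record with address $0$ carries $\Start$.
\item It is a \introduce{column list} if every record with address $p$ is followed by one with address $p+2^i$, and consecutive tiles match vertically.
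\end{itemize}
A \introduce{filler} is a possibly empty cyclic word over $A\setminus\{\Start,\Mark\}$ in which every letter other than $*$ has $*$ on both sides.
\end{definition}

\begin{definition}[Transducer]
A \introduce{transducer} consists of a finite alphabet, a finite set of \introduce{signals}, and a finite set of \introduce{rules} $(s,a,v,s')$. Here $s,s'$ are signals, $a$ is a letter, and $v$ is a letter or the empty word. A \introduce{step} turns a non-empty cyclic word $a_1\cdots a_m$ into $v_1\cdots v_m$, provided that there are rules $(s_{i-1},a_i,v_i,s_i)$ with $s_0=s_m$.
\end{definition}

We use two transducers $U$ and $D$ whose alphabets contain $A$. The alphabet of $U$ also contains a letter $\top\notin A$. A cyclic word over $A$ is \introduce{generated} if steps of $U$ produce it from a power of $\top$. It is \introduce{erasable} if steps of $D$ turn it into the empty word.

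\begin{lemma}[Checking Lists]\label{lem:Transducers}
One can choose $U$ and $D$ such that the following hold.
\begin{enumerate}[(a)]
\item A generated word containing $\#$ or a Wang tile is a row list or a filler. An erasable word containing $\#$ is a column list or a filler.
\item A row list of length $W$ with $r$ bits per record is generated from $\top^W$ in $r+2$ steps. A column list with $r$ bits per record is erased in $r+2$ steps.
\item For $W\ge1$, every filler of length at most $W$ is generated from $\top^W$ in one step. Every non-empty filler is erased in one step.
\end{enumerate}
\end{lemma}

\begin{proof}
Each transducer is the union of four passes with disjoint sets of signals, so that a step uses a single pass. Intermediate words are written in a separate copy of $A$ in which bits may be underlined. We first describe $D$.

The \emph{filler pass} checks that a word over $A$ is a filler and erases it. The \emph{opening pass} copies a word over $A$ into the intermediate alphabet. It checks that the letters follow each other as they do in a concatenation of records, and that consecutive tiles match vertically.

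The \emph{comparison pass} requires a bit that is not yet underlined in every record, and underlines the first such bit. Suppose this bit is in place $h$ of a record with address $p$. Bit $h$ of $p+2^i$ depends only on the value of this bit, on whether it is low or high, and on whether all preceding high bits are $\bar1$. So the signal can compute it, carry it to the next record together with its kind (low or high), and check that it agrees with the bit being underlined there.

The \emph{closing pass} requires all bits to be underlined and erases the word.

Suppose that a word containing $\#$ is erased without the filler pass. Then it is a concatenation of records, and it undergoes the opening pass, some number $r$ of comparison passes, and the closing pass. This is possible exactly if it is a column list with $r$ bits per record.

The transducer $U$ is similar. Its filler pass reads a power of $\top$ and writes an arbitrary filler, where each $\top$ may also be erased. Its opening pass reads a power of $\top$ and guesses an intermediate word of the same length. It checks the order of the letters, horizontal matching, and the condition at address $0$. Its comparison pass computes the bits of $p+1$. Its closing pass removes the underlining and writes the word in the alphabet $A$. No rule of $U$ reads a letter of $A$, so the same reasoning applies.
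\end{proof}

\subsection{Valid Families}

\begin{definition}[Splicing]
Consider a finite family of cyclic words over $A$, and let $\sigma$ be the permutation which sends each position to the next one. Let $\pi$ be a permutation which moves only positions labeled $\#$. The \introduce{splice} by $\pi$ is the family with the same positions and labels, and with $\sigma\circ\pi$ in place of $\sigma$. A family is \introduce{valid} if all its words are generated and some splice of it consists of erasable words.
\end{definition}

\begin{lemma}\label{lem:Valid}\leavevmode
\begin{enumerate}[(a)]
\item If a valid family contains exactly one $\Start$ and exactly $n$ copies of $\Mark$, then $n\in S$.
\item If $n\in S$, then there is a row list with one $\Start$ and $n$ copies of $\Mark$ which can be spliced into column lists. It has $2^r$ records of $r$ bits, where $r=O(\log(n+t(n)+2))$.
\end{enumerate}
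\end{lemma}

\begin{proof}
(a) A row list runs through all addresses equally often, and contains $\Start$ at each occurrence of address $0$. By Lemma~\ref{lem:Transducers}(a) the family therefore contains exactly one row list. Each address $p$ occurs in it once, say with the tile $c(p)$. All copies of $\Mark$ lie in this list, and every other word containing $\#$ is a filler.

A letter $\#$ of the row list is preceded by a bit, before and after splicing. So after splicing it lies in a column list. It is then not followed by $*$, which means that $\pi$ does not send it into a filler. Hence the splice rearranges the records of the row list into column lists, and $c(p)$ matches $c(p+2^i)$ vertically for every $p$. Thus $(p,q)\mapsto c(p+2^iq)$ is a doubly periodic tiling. By Lemma~\ref{lem:Wang}(a) the $n$ copies of $\Mark$ directly follow $\Start$, and Lemma~\ref{lem:Wang}(b) gives $n\in S$.

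(b) Apply Lemma~\ref{lem:Wang}(c) to the smallest admissible square of side $2^i$ with $i\ge1$, and list its tiles row by row, using $i$ low and $i$ high bits. Since the boundary has a single color, this is a row list, and each column gives a column list. Every rearrangement of the records is a splice.
\end{proof}

\section{The Complex of a Machine}\label{scn:Complex}

We make the alphabets of $U$ and $D$ disjoint by writing $a'$ for the letter $a\in A$ regarded as a letter of $D$, and by keeping their intermediate alphabets apart. We also take their sets of signals to be disjoint.

The complex $X$ has one vertex. Its \introduce{horizontal} edges are the letters of $U$ and $D$, two \introduce{blanks} $x,y$, and two edges $z_0,z_1$. Its \introduce{vertical} edges are the signals of $U$ and $D$ and four edges $e_0,e_1,f_0,f_1$. A \introduce{box} with top edge $a$, bottom word $u$, left side $s$ and right side $s'$ is a $2$-cell attached along $us'a^{-1}s^{-1}$. We draw horizontal edges from left to right and vertical edges upwards.

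\begin{definition}[Tiles]
A \introduce{tile} $T$ of type $(s,a,v,s')$ is a box with top edge $a$, sides $s,s'$ and bottom word $vw_T$, where $w_T$ is a word in the blanks specified below. The complex $X$ has one tile of each of the following types:
\begin{enumerate}[(i)]
\item $(s,a,v,s')$, for every rule of $U$ or $D$;
\item $(s,a,\emptyset,s)$, for every signal $s$ and every blank $a$;
\item $(e_\kappa,a,a',e_\kappa)$ for $a\in A$, and $(e_\kappa,a,\emptyset,e_\kappa)$ for $a\in\{x,y\}$, where $\kappa\in\{0,1\}$.
\end{enumerate}
The tiles in (iii) are the \introduce{exchange tiles} $E^\kappa_a$. The two tiles $E^\kappa_\#$ are the \introduce{switches}.
\end{definition}

\begin{figure}[ht]
\begin{tikzpicture}
\draw (0,0) -- (8,0) -- (4.6,1.3) -- (3.4,1.3) -- cycle;
\foreach \i in {0,1,...,8} \fill (\i,0) circle (1.3pt);
\filldraw[fill=white] (3.4,1.3) circle (1.8pt);
\filldraw[fill=white] (4.6,1.3) circle (1.8pt);
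\node[above] at (4,1.3) {$a$};
\node[above left] at (1.7,0.65) {$s$};
\node[above right] at (6.3,0.65) {$s'$};
\node[below] at (0.5,0) {$v$};
\node[below] at (4.5,0) {$w_T$};
\end{tikzpicture}
\caption{A tile. Its upper corners are white and its lower corners are black.}
\end{figure}

Choose an integer $K$ and, for the tiles $T$, pairwise disjoint sets $I_T$ of $30$ integers strictly between $0$ and $K/2$. Put $\lambda=60K$ and
\[
w_T=\prod_{i\in I_T}x^i\,y^{K-i}\,x^{K-i}\,y^i .
\]
These words have two properties.
\begin{enumerate}[(W1)]
\item Each $w_T$ contains exactly $\lambda/2$ letters $x$ and $\lambda/2$ letters $y$.
\item A subword of $w_T$ of length $3K$ determines $T$ and its own position in $w_T$.
\end{enumerate}
For the second, note that such a subword contains some $yx^jy$ with $j\ge1$, and that each exponent of $x$ is used only once.

There are five more cells. For each blank $a$ there is a \introduce{floor}, a box with top $a$, bottom $z_0$ and both sides $f_0$. The \introduce{roof} is a box with top $z_1$, bottom $\top$ and both sides $f_1$. The \introduce{base} is attached along $z_0^{-1}$, and we regard $z_0$ as its top edge. The \introduce{lid} is attached along $z_1$, which we regard as its bottom edge. These five cells and the two switches have genus $\lambda$. All other tiles are disks.

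\begin{lemma}\label{lem:CAT}
The complex $X$ is homotopy equivalent to a finite, locally $\CAT$ $2$-complex.
\end{lemma}

\begin{proof}
Up to homotopy, $X$ is a presentation complex. A cell of positive genus contributes its attaching word times $\lambda$ commutators in generators of its own. Every relator has length greater than $\lambda$, and none is a proper power. A piece containing one of the new generators has length one. The attaching word of a tile has at most four letters outside $w_T$, so by (W2) every other piece has length less than $6K+4\le\lambda/6$.

Thus every piece is shorter than one sixth of the shortest relator. Under this uniform $C'(1/6)$ condition, Brown~\cite{Brown}, following a suggestion of Gromov, folds the presentation complex to a homotopy equivalent, locally $\CAT$ $2$-complex.
\end{proof}

Since $g$ and $\chi^-$ are homotopy invariants, we continue to work with $X$ itself.

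\section{Tight Surfaces}\label{scn:Tight}

\subsection{A Linear Lower Bound}

Let $\Sigma\to X$ be a cellwise covering. A face and its corners are \introduce{positive} or \introduce{negative} according to whether the map preserves the orientation there. A corner at an end of a top edge is an \introduce{upper corner}, and every other corner is a \introduce{lower corner}. Every corner has at least one horizontal side. We use the following observation repeatedly:
\begin{equation}\label{eqn:Orientation}
\text{a horizontal edge between positive faces is a top edge on exactly one side.}
\end{equation}

\begin{definition}[Weights, Tightness]
An upper corner of a box has weight $1/2$, and a corner of the base has weight $1$. A positive lower corner has weight $0$. A negative lower corner is \introduce{lonely} if all other corners at its vertex are positive lower corners. It has weight $1$ if it is lonely, and $1/2$ otherwise. We write $w(v)$ and $w(F)$ for the total weight at a vertex $v$ and in a face $F$. The surface is \introduce{tight} if all faces are positive and $w(v)=1$ for all $v$.
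\end{definition}

For a $2$-cell $C$ with $s(C)$ sides, let $\ell(C)$ be $s(C)/2-\chi(C)$ minus the total weight of its upper corners. This number is positive. For a disk tile whose bottom word has length $m$ it equals $(m-1)/2$. We extend $\ell$ linearly to $2$-chains.

\begin{proposition}[Lower Bound]\label{prp:Bound}
Every $\xi\in H_2(X;\Z)$ satisfies $\chi^-(\xi)\ge\ell(\xi)$. Equality holds if and only if $\xi$ has a tight representative.
\end{proposition}

\begin{proof}
By Proposition~\ref{prp:NormalForm} it suffices to consider a cellwise covering $\Sigma\to X$ without folds. For a face $F$ with $s(F)$ sides put $c(F)=s(F)/2-\chi(F)-w(F)$. Counting vertices, edges and faces gives
\begin{equation}\label{eqn:GaussBonnet}
-\chi(\Sigma)=\sum_F c(F)+\sum_v\bigl(w(v)-1\bigr).
\end{equation}

We first show that $w(v)\ge1$. This is clear if there is a corner of the base at $v$. If there is an upper corner of a box, then there is a second one on the other side of its vertical edge. Otherwise all corners at $v$ are lower corners, and by~\eqref{eqn:Orientation} one of them is negative. Either it is lonely or there is a second negative corner. In every case $w(v)\ge1$.

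A positive face of degree $d$ over $C$ has $c(F)=d\,\ell(C)$. We claim that a negative one has $c(F)>-d\,\ell(C)$. If $C$ has genus $\lambda$, then $c(F)\ge d\,(2\lambda-1-s(C)/2)>0$, because $s(C)\le\lambda+4$.

So let $F$ be a negative face over a disk tile $T$. Suppose that $6K$ consecutive corners in the interior of $w_T$ are lonely. By~\eqref{eqn:Orientation}, the rest of each of these vertices consists either of one positive corner inside a bottom word, or of two positive corners sharing a vertical edge, at which one bottom word ends and another begins. Hence the opposite sides of the $6K+1$ adjacent edges run along consecutive bottom words of positive faces. These words contain blanks, so they belong to tiles and have length at least $\lambda$. At most two of them are involved, and one of them shares $3K$ consecutive edges with $w_T$. By (W2) this is a fold, a contradiction.

Among the $60K-1$ interior corners of $w_T$, at least nine are therefore not lonely. If the bottom word has length $m$, then $F$ has $m+1$ lower corners, and
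\[
c(F)\ge\frac{m-1}{2}-(m+1)+\frac92=-\ell(T)+\frac52 .
\]
This proves the claim.

Now~\eqref{eqn:GaussBonnet} gives $\chi^-(\Sigma)\ge-\chi(\Sigma)\ge\ell(\xi)$, and equality forces $\Sigma$ to be tight. Conversely, a tight surface has $-\chi(\Sigma)=\ell(\xi)$. Applying this to its components shows that none of them is a sphere, so $\chi^-(\Sigma)=\ell(\xi)$.
\end{proof}

\subsection{From Surfaces to Computations}

\begin{lemma}\label{lem:Reading}
Let $\xi$ be a class with a tight representative. If the coefficient of $E^1_\Start$ in $\xi$ is $1$ and the coefficient of $E^1_\Mark$ is $n$, then $n\in S$.
\end{lemma}

\begin{proof}
The horizontal edges divide a neighborhood of a vertex into sectors. A sector is a single corner with two horizontal sides, or a pair of corners sharing a vertical edge. By~\eqref{eqn:Orientation}, sectors of upper corners alternate with sectors of lower corners. Each sector of upper corners has weight $1$. So every vertex of a tight surface has exactly two sectors, and the horizontal edges form disjoint directed \introduce{circles}. The \introduce{word} of a circle is its label with the blanks deleted.

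If two consecutive edges of a circle are top edges of boxes, then these boxes share a vertical edge. The same holds for consecutive bottom words. Since $e_1$ occurs only in the tiles $E^1_a$, the top edges of the faces over these tiles form a union $P$ of circles, and their bottom words form a union $P'$ of circles. All faces are positive, so $P$ contains one $\Start$ and $n$ copies of $\Mark$. By Lemma~\ref{lem:Valid}(a) it suffices to show that the non-empty words of $P$ form a valid family.

\emph{The words of $P$ are generated.} Consider a circle whose word is a non-empty word in the letters of $U$. Such a letter occurs in a bottom word only for the roof and for the tiles of rules of $U$. Comparing vertical edges, we see that the faces above the circle are all roofs, or are all disk tiles whose sides are signals of $U$. In the first case the word is a power of $\top$. In the second case the tiles form an annulus, whose upper boundary is a shorter circle. Tiles with a blank top edge pass on their signal and write only blanks. So the word of the upper circle is again a non-empty word in the letters of $U$, and one step of $U$ turns it into the given word. Induction on the length of the circle proves the assertion.

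\emph{The words of $P'$ are erasable.} In the same way, below a circle with a non-empty word in the letters of $D$ lies an annulus of disk tiles which performs a step of $D$. Its lower boundary is a longer circle. As the surface is compact, we eventually reach the empty word.

\emph{The words of $P'$ are a splice of those of $P$.} For an edge $p$ of $P$, let $B(p)$ be the copy of the bottom word which begins at the left side of $p$, in the face below $p$. The vertical edge at the right end of $B(p)$ is the right side of a top edge $\pi(p)$ of the same face. This defines a permutation $\pi$. If the face is a disk then $\pi(p)=p$, so $\pi$ moves only edges labeled $\#$. If $\sigma$ is the successor map on $P$, then $B(p)$ is followed on $P'$ by $B(\sigma\pi(p))$. Deleting blanks and primes gives the splice by $\pi$.
\end{proof}

\subsection{From Computations to Surfaces}

By (W1), the chains
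\[
\rho_a=E^1_a-E^0_a,\qquad a\in A\cup\{x,y\},
\]
are cycles. They satisfy $\ell(\rho_a)=0$.

A \introduce{certificate} consists of a non-empty family of non-empty words, an \emph{even} permutation $\pi$, sequences of steps which generate the words, and sequences of steps which erase the words of the splice by $\pi$. From a certificate and $\kappa\in\{0,1\}$ we build a surface $\Sigma^\kappa$ as follows.
\begin{enumerate}[(1)]
\item For each generating sequence take a circle labeled by its initial power of $\top$, and put a ring of roofs above it.
\item For each step attach an annulus of tiles below the current circle. The letters receive the tiles of the rules that are used, and each blank receives the tile of the signal present at its place. The length of the circle grows by a factor of at most $\lambda+1$. Call the union of the final circles $P$.
\item Attach exchange tiles $E^\kappa_a$ below $P$. For the edges labeled $\#$ use a covering of the switch in which the bottom word starting at the left side of $p$ ends at the right side of $\pi(p)$. It exists by Lemma~\ref{lem:Covers}.
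\item Perform the erasing steps as in (2). The resulting circles consist of blanks. Attach rings of floors below them.
\item Cap the circles labeled by powers of $z_0$ and $z_1$ with a covering of the base and a covering of the lid.
\end{enumerate}
The last step requires two permutations to be even. To arrange this we add, if necessary, annuli made of a ring of roofs, a step of $U$ erasing $\top$ or $\top^2$, and a ring of floors. Since $\lambda$ is even, the first of these changes only the parity for $z_0$, and the second changes both parities.

All faces of $\Sigma^\kappa$ are positive, and every vertex has one sector of upper corners. So $\Sigma^\kappa$ is tight. Each of its components has a face over the base.

\begin{lemma}\label{lem:Difference}
If $m_a$ is the number of edges of $P$ labeled $a$, then $[\Sigma^1]-[\Sigma^0]=\sum_a m_a\rho_a$.
\end{lemma}

\begin{proof}
The surfaces agree above $P$, and the exchange tiles contribute the stated sum. Below the exchange tiles, corresponding circles have the same length and the same non-blank letters in the same places. A maximal run of blanks is a concatenation of entire words $w_T$, so by (W1) half of its letters are $x$. All blanks of a run receive the same signal, or all receive floors. Hence each cell is used equally often in the two surfaces below the exchange tiles.
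\end{proof}

\begin{lemma}\label{lem:Connected}
If every component of a non-empty tight surface has a face over the base, then its class has a connected tight representative.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Covers} we can replace the union of the faces over the base by a connected covering with the same boundary. This changes neither the vertices nor the class. Every component of the rest of the surface meets the new face.
\end{proof}

\section{Effective Computability}\label{scn:Upper}

In this section $G$ is an arbitrary hyperbolic group, possibly with torsion. Fix a finite generating set containing the identity such that the relations of length three present $G$. A \introduce{diagram} on a closed oriented surface is a triangulation whose directed edges are labeled by generators, such that the boundary of each triangle is trivial in $G$. Its \introduce{area} is the number of triangles. A diagram defines a map to $K(G,1)$, and thus a class in $H_2(G;\Z)$.

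\begin{proposition}[Cubic Area Bound]\label{prp:Area}
There is a constant $C$ such that every class in $H_2(G;\Z)$ which is represented by a connected surface of genus $h\ge1$ is represented by a diagram of area at most $Ch^3$ on the same surface.
\end{proposition}

We use a theorem of Colin de Verdi\`ere, Hubard and de Mesmay~\cite{CHM}, based on ideas of Buser. It states that a closed oriented surface of genus $h\ge2$, triangulated with $m$ triangles, has a pants decomposition whose curves are homotopic to edge loops of total length $O(h^{3/2}m^{1/2})$.

We also need four facts about $G$. Here $|a|$ is the word length, $\|a\|$ is the least length of a conjugate of $a$, and the implied constants depend only on $G$ and its generators.
\begin{enumerate}[(H1)]
\item A trivial word of length $L$ bounds a disk made of $O(L+1)$ triangles.
\item Conjugate elements $a,b$ are conjugate by an element of length $O(|a|+|b|+1)$.
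\item The centralizer $Z(a)$ is generated by elements of length $O(|a|+1)$.
\item Any $a,b\in G$ can be simultaneously conjugated to length $O(\|a\|+\|b\|+\|ab\|+1)$.
\end{enumerate}
For (H1) and (H2) see~\cite[III.$\Gamma$.2]{BH}. Fact (H4) is the Bochi-type inequality for hyperbolic spaces of Breuillard and Fujiwara~\cite{BF}, applied to $\{a,b\}$. For (H3) we may assume by (H2) that $|a|=\|a\|$. Centralizers are finitely generated~\cite[III.$\Gamma$.3]{BH}, which settles the finitely many short elements. For long $a$, the powers of a shortest word for $a$ trace a quasigeodesic line with uniform constants. Its endpoints are fixed by $Z(a)$, so $Z(a)$ lies in a uniform neighborhood of the line. Thus every element of $Z(a)$ is a power of $a$ times an element of $Z(a)$ of length $|a|+O(1)$.

\begin{proof}[Proof of Proposition~\ref{prp:Area}]
Let $\Theta$ be the torsion subgroup of $H_2(G;\Z)$, which is finite. Commuting elements $a,z$ define a map from a torus, with class $\tau(a,z)$. Abelian subgroups of $G$ are virtually cyclic, so $\tau(a,z)\in\Theta$. In particular only finitely many classes occur for $h=1$, and we may assume $h\ge2$.

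The map $\tau(a,\cdot)\colon Z(a)\to\Theta$ is a homomorphism. Each of its values is attained on a product of at most $|\Theta|$ of the generators from (H3). So for every $z\in Z(a)$ there is $z'\in Z(a)$ with
\begin{equation}\label{eqn:Twist}
\tau(a,z')=\tau(a,z)\qquad\text{and}\qquad |z'|=O(|a|+1).
\end{equation}

Take a diagram of least area $m$ on the given surface which represents the given class. Choose a pants decomposition as above, and homotope the map so that each curve reads the label of the corresponding edge loop. Consider one pair of pants. Let $a_1,a_2,a_3$ be its boundary words, and let $L$ be their total length plus one. Three disjoint arcs from an interior point to the boundary give elements $x_i\in G$ with
\begin{equation}\label{eqn:Pants}
x_1a_1x_1^{-1}\cdot x_2a_2x_2^{-1}\cdot x_3a_3x_3^{-1}=1 .
\end{equation}
Conversely, a solution of~\eqref{eqn:Pants} determines a map of the pair of pants up to homotopy relative to its boundary. Multiplying all $x_i$ on the left by one element does not change this homotopy class. Multiplying $x_i$ on the right by $z\in Z(a_i)$ changes the homology class of the closed surface by $\pm\tau(a_i,z)$.

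By (H4) and a left multiplication we may assume that the three factors in~\eqref{eqn:Pants} have length $O(L)$. By (H2) we can write $x_i=y_iz_i$ with $|y_i|=O(L)$ and $z_i\in Z(a_i)$. Replace $z_i$ by the element $z_i'$ from~\eqref{eqn:Twist}. This preserves the homology class, and~\eqref{eqn:Pants} becomes a relation of length $O(L)$. By (H1) the pair of pants can now be filled with $O(L)$ triangles.

Doing this for all pairs of pants gives a diagram in the same class, of area $O(h^{3/2}m^{1/2}+h)$. Minimality implies $m=O(h^{3/2}m^{1/2})$, that is, $m=O(h^3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}(a)]
Let $G=\pi_1(X)$. By~\cite[Section~3]{KP}, the attainable set of $\alpha$ equals that of its image in $H_2(G;\Z)$. This image and the class of a diagram are both obtained by applying fixed homomorphisms of finitely generated abelian groups, in the second case to the signed numbers of triangles with each label. Spheres can be ignored in $K(G,1)$.

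To decide whether $g(\alpha)\le B$, guess a diagram of area at most $CB^3$. Check that it lives on a closed oriented surface of total genus at most $B$ and has the right class. By Proposition~\ref{prp:Area}, applied to each component, this procedure is correct. It takes time $2^{O(L)}$ on inputs of length $L$.

Among more than $|\Theta|$ torus components there is a non-empty subfamily whose classes add up to zero, and it can be discarded. So if $\chi^-(\alpha)\le B$, then there is a witness of total genus at most $B+|\Theta|$, and the same procedure works for $\chi^-$.

Finally, enumerating diagrams decides whether a given pair lies in the attainable set. Every minimal pair $(\chi^-,g)$ satisfies $\chi^-\le2g(\alpha)$ and $g\le\chi^-+|\Theta|$, so we can find all of them. They determine the attainable set by the saturation moves of~\cite[Section~2]{KP}.
\end{proof}

\section{Intractability}\label{scn:Lower}

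We return to the complex of Section~\ref{scn:Complex}. One difficulty remains. A homology class prescribes how often each cell is used, while the number of tiles of each type in $\Sigma^1$ depends on a computation that we do not know. We first pad the certificate so that the difference $[\Sigma^1]-[\Sigma^0]$ is known. Then we absorb $[\Sigma^0]$ in a large multiple of a fixed class.

\begin{proof}[Proof of Theorem~\ref{thm:Realization}]
Let $A_0=A\setminus\{\Start,\Mark,*\}$ and $q=|A_0|$. Put
\[
\alpha=\rho_\Start,\qquad
\beta=\rho_\Mark,\qquad
\gamma_0=\sum_{a\in A_0}\rho_a+q\rho_*+\frac{3q\lambda}{2}\,(\rho_x+\rho_y).
\]

\emph{Padding.} Let $n\in S$, and take the row list of Lemma~\ref{lem:Valid}(b). It has length $2^r(r+2)$. It is generated in $r+2$ steps, and its splice is erased in $r+2$ steps. Each step, and the exchange, multiplies the total length of the circles by at most $\lambda+1$. So all circles arising from it have total length $2^{O(r)}$. We choose $k$, independently of $n$, such that this is at most $(n+t(n)+2)^k-2$.

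Let $N\ge(n+t(n)+2)^k$. Add a filler such that the two words together contain exactly $N$ copies of each letter of $A_0$, and $qN$ copies of $*$. The filler has length at most $2qN$ and contains at least two letters $\#$. Splicing it by a transposition gives two fillers, so we can make the total splicing permutation even.

Let $W\le N$ be the length, blanks included, of the circle to which the last step generating the row list is applied. Generate the filler in one step from $\top^{3qN-W}$, using Lemma~\ref{lem:Transducers}(c). Exactly $3qN$ tiles then lie directly above $P$, so $P$ contains $3q\lambda N/2$ copies of each blank. For this certificate Lemma~\ref{lem:Difference} gives
\begin{equation}\label{eqn:Padded}
[\Sigma^1]-[\Sigma^0]=\alpha+n\beta+N\gamma_0 .
\end{equation}
The filler takes part in only boundedly many rows. Hence the sum of the coefficients of $[\Sigma^0]$ is at most $C_1N$, for an integer $C_1$ independent of $n$ and $N$.

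\emph{Absorption.} Consider the subgroup of $H_2(X;\Z)$ generated by the classes $[\Sigma^0]$ of all certificates. Certificates exist whatever $S$ is, since a single filler gives one. The subgroup is finitely generated, so finitely many of these classes $\delta_1,\dots,\delta_m$ generate it. There is an integer $C_2\ge1$ such that each of its elements $\xi$ can be written as $\sum c_i\delta_i$, with integers $|c_i|\le C_2\|\xi\|_1$. Here $\|\xi\|_1$ is the $\ell^1$-norm of the cellular cycle. Put
\[
\gamma=\gamma_0+C_1C_2\sum_i\delta_i,\qquad b=\ell(\gamma)/2 .
\]
Each $\ell(\delta_i)$ is positive, and it is even because it is minus the Euler characteristic of a closed oriented surface. So $b$ is a positive integer, and $\ell(\alpha+n\beta+N\gamma)=2bN$.

For $n\in S$ and $N$ as above, write $[\Sigma^0]=\sum c_i\delta_i$ with $|c_i|\le C_1C_2N$. By~\eqref{eqn:Padded},
\[
\alpha+n\beta+N\gamma=[\Sigma^1]+\sum_i(C_1C_2N-c_i)\,\delta_i .
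\]
All coefficients on the right are non-negative, so this class is represented by a disjoint union of surfaces built from certificates. By Lemma~\ref{lem:Connected} it has a connected tight representative. That surface has $\chi^-=2bN$ and genus $bN+1$.

\emph{The inequalities.} Now let $n\ge0$ and $N\ge1$ be arbitrary, and put $\xi=\alpha+n\beta+N\gamma$. By Proposition~\ref{prp:Bound}, every representative $\Sigma$ of $\xi$ has $\chi^-(\Sigma)\ge2bN>0$. It therefore has a non-spherical component, and $2g(\Sigma)-2\ge\chi^-(\Sigma)$. This gives both inequalities. Equality in either of them implies $\chi^-(\xi)=\ell(\xi)$, so that $\xi$ has a tight representative. The cells $E^1_\Start$ and $E^1_\Mark$ do not occur in $\gamma$, so their coefficients in $\xi$ are $1$ and $n$. Lemma~\ref{lem:Reading} then shows that $n\in S$. Finally, Lemma~\ref{lem:CAT} replaces $X$ by a locally $\CAT$ $2$-complex.
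\end{proof}

\begin{proof}[Proof of Corollary~\ref{crl:Spectra} and Theorem~\ref{thm:Main}(b)]
Let $S\in\NE$. Written in unary, $S$ is accepted by a nondeterministic machine whose running time is bounded by a polynomial $Q$ with non-negative integer coefficients. Put $N(n)=(n+Q(n)+2)^k$. By Theorem~\ref{thm:Realization},
\[
n\in S\iff g\bigl(\alpha+n\beta+N(n)\gamma\bigr)\le bN(n)+1
\iff \chi^-\bigl(\alpha+n\beta+N(n)\gamma\bigr)\le 2bN(n).
\]
This is a description of $S$ of the form required in the corollary. Conversely, the values of fixed polynomials at $n$ have $O(\log n)$ binary digits. So by Theorem~\ref{thm:Main}(a) every set of that form lies in $\NE$.

The class and the bounds above can be computed in polynomial time from the binary expansion of $n$. By the usual padding argument there is a $\NEXP$-complete set $S$ in $\NE$. For this set both problems are $\NEXP$-hard in the resulting complex, and they lie in $\NEXP$ by Theorem~\ref{thm:Main}(a).
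\end{proof}

\end{document}
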